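\documentclass[aps,prd,preprint,tightenlines]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Photon production from disoriented chiral condensates\\
in a longitudinal expansion: Exact quantization and nonperturbative spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The photon field coupled to a longitudinally expanding disoriented chiral
condensate is quantized with no expansion in the emission angle or in the
couplings. For an arbitrary history of the condensate, the invariant spectrum is
given by explicit integrals, with a remainder bounded to all orders. The bound
excludes parametric amplification at the energy densities and times typical of a
chiral quench in a heavy-ion collision. For a prescribed condensate that keeps
oscillating, the late-time spectrum at $k_\perp<m_\pi/2$ is found in closed form
to all orders in the anomalous coupling. At $k_\perp=m_\pi/2$ the resonance
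survives the expansion, and the yield grows exponentially in the square root of
the proper time.
\end{abstract}

\maketitle

When the matter created in a high energy nuclear collision cools rapidly through
the chiral transition, the order parameter may settle for a while in a wrong
direction of isospin space~\cite{rw,cooper}. Such a region is called a
disoriented chiral condensate (DCC). The theory and the experimental searches are
reviewed in Ref.~\cite{moh}. The pions that a DCC emits rescatter on their way
out, but its photons escape. It is therefore important to know how many photons
there are and at which momenta they appear.

Boyanovsky {\it et al.}~\cite{boy} pointed out that an oscillating $\pi^0$ mean
field can amplify photon modes parametrically through the anomaly. Lee and
Ng~\cite{leeng} added a vertex induced by vector meson exchange, and Charng {\it
et al.}~\cite{charng} found that a spherical expansion smooths out the resonances.
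The longitudinal expansion~\cite{bjor} is harder to treat, because its shear mixes
the two helicities. Lee, Charng and Ng~\cite{lcn} quantized the potentials in this
background and included the mixing to first order in $k_\perp^2/k^2$, where $k$
is the photon momentum in the comoving frame. They left open both the spectrum
radiated by the DCC and the question whether it is amplified. Their expansion
parameter tends to unity for every photon with $k_\perp\neq0$, so these questions
require a treatment valid at all angles.

Several related problems have been studied. Free gauge fields in this geometry are
expanded in Hankel functions, which represent the Minkowski
vacuum~\cite{tanji,taya}. Parametric resonance with longitudinal expansion has
been analyzed for self-interacting scalar and Yang-Mills fields, by quasi-static
approximations and numerically~\cite{berges,others}. In the massless scalar theory
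of Ref.~\cite{berges}, every mode with $k_\perp\ne0$ eventually leaves the
resonance band. Growth exponential in $\sqrt\tau$ is known for a different
mechanism, the plasma instability of the glasma~\cite{rv}. In an isotropic
universe, the gain of a mode redshifted through a narrow band is
known~\cite{kls,moroi}, and the detuning of the axion-photon resonance by redshift
is discussed in Ref.~\cite{arza}. To our knowledge, the photon spectrum of a
longitudinally expanding DCC has not been obtained.

In this {\it Letter} we first reduce the photon sector of the model of
Ref.~\cite{lcn} exactly to two gauge invariant oscillators per momentum. For an
arbitrary mean field we then obtain the explicit spectrum (\ref{S1}) and the
all-orders error bound (\ref{error}). Finally we derive the nonperturbative
spectrum (\ref{late}) and the growth law (\ref{edge}) for a relaxing mean field.
The range of validity is discussed at the end.

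\vskip 0.5cm

With $t=\tau\cosh\eta$ and $z=\tau\sinh\eta$, the line element is
$ds^2=d\tau^2-d{\bf x}_\perp^2-\tau^2d\eta^2$. Let
$\zeta(\tau)=\langle\pi^0\rangle$ be twice continuously differentiable for
$\tau\ge\tau_0>0$, and write $m=m_\pi$. In terms of the fields in the comoving
orthonormal frame, the photon action of Ref.~\cite{lcn} is
\begin{equation}
\int d\tau\,d^2x_\perp d\eta\;\tau\left[\tfrac12{\bf E}^2
-\tfrac12(1-\chi){\bf B}^2+\theta\,{\bf E}\cdot{\bf B}\right],
\label{action}
\end{equation}
where
\begin{equation}
\theta=g\zeta,\qquad \chi=\gamma\dot\zeta^2,\qquad
g=\frac{e^2}{4\pi^2f_\pi},\qquad \gamma=\frac{e^2\lambda_V^2}{m^2m_V^2},
\end{equation}
and a dot denotes $d/d\tau$. (The mode equations of Ref.~\cite{lcn} contain $2g$
in place of $g$. We follow the action, and check the normalization below against
the $\pi^0$ width.) We use Fourier modes
$e^{i{\bf k}_\perp\cdot{\bf x}_\perp+i\nu\eta}$, with ${\bf k}=({\bf k}_\perp,\nu)$,
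$k_\perp>0$ and
\begin{equation}
k(\tau)=\sqrt{k_\perp^2+\nu^2/\tau^2}.
\end{equation}
The vector meson vertex is a contact interaction, valid below
$\Lambda\approx m_V$. We therefore set $\chi=0$ in a mode while its momentum $k$
exceeds $\Lambda$.

No gauge fixing is needed. From the coordinate components of the potential, form
\begin{equation}
X=\frac{i(k_xA_y-k_yA_x)}{k_\perp},\qquad
Y=\frac{\nu\,{\bf k}_\perp\cdot{\bf A}_\perp}{k_\perp}-k_\perp A_\eta .
\end{equation}
Both are gauge invariant, and both are Fourier components of real fields. Take the
triad ${\bf e}_3=({\bf k}_\perp,\nu/\tau)/k$,
${\bf e}_2=\hat{\bf z}\times{\bf k}_\perp/k_\perp$,
${\bf e}_1={\bf e}_2\times{\bf e}_3$. Then $B_3=0$ and
\begin{equation}
E_1=-\frac{\dot Y}{k\tau},\qquad E_2=i\dot X,\qquad
B_1=-kX,\qquad B_2=\frac{iY}{\tau}.
\label{EB}
\end{equation}
The potential $A_\tau$ enters only through $E_3$, and its variation gives the
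Gauss law $E_3=0$. Since
$\tau\,{\bf E}^*\cdot{\bf B}=\dot Y^*X+\dot X^*Y$, an integration by parts turns
the anomalous term into a potential. The Hamiltonian is
\begin{equation}
H=\frac12\int d^2k_\perp d\nu\left[\frac{|\Pi_X|^2}{\tau}+\tau k^2|\Pi_Y|^2
+(1-\chi)\left(\tau k^2|X|^2+\frac{|Y|^2}{\tau}\right)
+2\dot\theta\,X^\dagger Y\right],
\label{H}
\end{equation}
with $\Pi_X=\tau\dot X$ and $\Pi_Y=\dot Y/(\tau k^2)$. These two pairs are
unconstrained and obey canonical commutation relations.

For $\dot\zeta=0$ the normalized positive frequency solutions are $X=u$ and
$Y=i\tau\dot u$, where
\begin{equation}
u=\frac{\sqrt\pi}{2}e^{\pi\nu/2}H^{(2)}_{i\nu}(k_\perp\tau),\qquad
u\,e^{i\nu\eta}=\frac{i}{2\sqrt\pi}\int dw\,e^{i\nu w}
e^{-ik_\perp(t\cosh w-z\sinh w)} .
\label{u}
\end{equation}
The boost invariant fields $B_z=k_\perp X$ and $E_z=k_\perp\Pi_Y$ are then both
proportional to $u$. The associated operators $b_{\bf k}=(b_{1\bf k},b_{2\bf k})^T$
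are thus the Fourier transforms, in the rapidity $w$, of the laboratory
annihilation operators for the two linear polarizations~\cite{tanji}. Define
\begin{equation}
f_1=\sqrt{2k\tau}\,u,\qquad f_2=i\sqrt{2\tau/k}\;\dot u,\qquad
f={\rm diag}(f_1,f_2),\qquad W=\tfrac12(\dot\theta\,\sigma_1-\chi k),
\end{equation}
where $\sigma_1$ is the Pauli matrix. Expanding the interacting fields and momenta
in the free modes, we obtain from Eq.~(\ref{H}) the exact Heisenberg equation
\begin{equation}
i\dot b_{\bf k}={\cal A}\,b_{\bf k}+{\cal B}\,b^\dagger_{-\bf k},\qquad
{\cal A}=f^*Wf,\qquad {\cal B}=f^*Wf^* .
\label{heis}
\end{equation}
Its solution is
$b_{\bf k}(\tau)=\alpha\,b_{\bf k}(\tau_0)+\beta\,b^\dagger_{-\bf k}(\tau_0)$, with
$2\times2$ matrices satisfying
\begin{equation}
i\dot\alpha={\cal A}\alpha+{\cal B}\beta^*,\qquad
i\dot\beta={\cal A}\beta+{\cal B}\alpha^*,\qquad
\alpha(\tau_0)=1,\quad\beta(\tau_0)=0 .
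\label{bog}
\end{equation}
If there are no photons at $\tau_0$, the invariant spectrum from a transverse area
$A_\perp$ is
\begin{equation}
\frac{dN}{dw\,d^2k_\perp}=\frac{A_\perp}{(2\pi)^3}\,S(k_\perp,\tau),\qquad
S=\int d\nu\;n,\qquad n={\rm tr}\,\beta\beta^\dagger .
\label{spec}
\end{equation}
This is the spectrum that a detector would record if the condensate stopped moving
at the time $\tau$. The same solution gives the backreaction, since
Eq.~(\ref{EB}) expresses the regulated averages in
\begin{equation}
\frac1\tau\frac{d}{d\tau}\left[\tau\left(1+\gamma\langle{\bf B}^2\rangle\right)
\dot\zeta\right]+{\cal M}^2(\tau)\,\zeta=g\langle{\bf E}\cdot{\bf B}\rangle
\label{back}
\end{equation}
through $X$ and $Y$. Here ${\cal M}$ is the large-$N$ effective pion
mass~\cite{cooper,lcn}.

It is convenient to read Eq.~(\ref{heis}) also as the real-linear equation
$i\dot b={\cal A}b+{\cal B}b^*$ for $b\in\mathbb C^2$, with propagator
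$b\mapsto\alpha b+\beta b^*$. Every bosonic Bogoliubov transformation can be
written as $\alpha=U\cosh r\,V^\dagger$, $\beta=U\sinh r\,V^T$, with $U,V$ unitary
and $r={\rm diag}(r_1,r_2)$, $r_1\ge r_2\ge0$. The propagator and its inverse
therefore have norm $e^{r_1}$, and $n=\sinh^2r_1+\sinh^2r_2$.

To integrate over $\nu$ we need estimates of the free modes that are uniform in
$\nu$. Put $P=(f_1+f_2)/2$ and $Q=(f_1-f_2)/2$. The Bessel equation and the
Wronskian give
\begin{equation}
\dot P=-ikP+hQ,\qquad \dot Q=ikQ+hP,\qquad
|P|^2-|Q|^2={\rm Re}(f_1^*f_2)=1,
\label{PQ}
\end{equation}
where $h=\frac12\partial_\tau\ln(k\tau)=k_\perp^2/(2k^2\tau)$, and $Q\to0$ as
$\tau\to\infty$. Let
$J={\rm Im}(f_1^*f_2)=2\,{\rm Im}(Q^*P)=\tau\partial_\tau|u|^2$. Nicholson's
formula~\cite{dlmf} reads
\begin{equation}
|u|^2=\frac2\pi\int_0^\infty d\xi\,\cos(2\nu\xi)\,K_0(2k_\perp\tau\sinh\xi).
\end{equation}
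Differentiate it and substitute $x=2k_\perp\tau\sinh\xi$, for which
$d\xi\le dx/(2k_\perp\tau)$. Since $\int_0^\infty xK_1(x)dx=\pi/2$, we find
\begin{equation}
|J|\le s\equiv\frac1{2k_\perp\tau}.
\end{equation}
Equation (\ref{PQ}) also implies $\partial_\tau|Q|^2=-(h/2k)\dot J$. The function
$h/k$ has at most one maximum, and it is bounded by $1/(2k\tau)$, which decreases
to zero. An integration by parts from $\tau$ to infinity thus gives
\begin{equation}
|Q(\tau)|^2\le\frac{1}{2k\tau}\sup_{\tau'\ge\tau}|J(\tau')|\le s^2 .
\label{Q}
\end{equation}
It follows that, for all $\nu$,
\begin{equation}
|f_1f_2|\le\sqrt{1+s^2},\qquad |f_{1,2}|\le s+\sqrt{1+s^2}.
\label{fbound}
\end{equation}
Using $|J|\le2|P||Q|$ in Eq.~(\ref{Q}) shows in addition that $Q=O(1/k\tau)$.
Because $\int_\tau^\infty h\,d\tau'/(k\tau')=1/(2k\tau)$, the equation for $P$ then
yields
\begin{equation}
f_{1,2}=e^{-i\varphi}+O(1/k\tau),\qquad \dot\varphi=k,
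\label{wkb}
\end{equation}
for a suitable additive constant in $\varphi$. This is uniform in $\nu$, in
$\tau\ge\tau_0$, and in $k_\perp$ bounded away from zero.

We can now treat an arbitrary history $\zeta(\tau)$. By Eq.~(\ref{fbound}), the
operator norms of $\cal A$ and $\cal B$ are at most $\dot K/2$, where
\begin{equation}
K(\tau)=\int_{\tau_0}^\tau d\tau'\left[g|\dot\zeta|\sqrt{1+s^2}
+\gamma\Lambda\dot\zeta^2\left(s+\sqrt{1+s^2}\right)^2\right]
\label{K}
\end{equation}
does not depend on $\nu$. As $\cal A$ is Hermitian,
$\partial_\tau|b|^2\le\dot K|b|^2$. Hence
\begin{equation}
r_1\le K/2,\qquad n\le2\sinh^2(K/2).
\label{gain}
\end{equation}
Bounds of this type for a single oscillator are due to Visser~\cite{visser}. If
photons are present initially, the same norm estimate shows that $n+1$, averaged
over $\pm{\bf k}$, grows at most by the factor $e^K$.

The spectrum itself is controlled by $Z=\beta(\alpha^*)^{-1}=U\tanh r\,U^T$. From
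Eq.~(\ref{bog}),
\begin{equation}
i\dot Z={\cal B}+{\cal A}Z+Z{\cal A}^*+Z{\cal B}^*Z .
\label{ric}
\end{equation}
Let $Z_1=-i\int_{\tau_0}^\tau{\cal B}\,d\tau'$ and $S_1=\int d\nu\,|Z_1|^2$, where
$|\cdot|$ is the Hilbert-Schmidt norm. The anomaly contributes only to the
off-diagonal entries of $Z_1$, and the vector meson only to the diagonal ones.
Each off-diagonal entry has modulus
$\frac12|\int d\tau'\,\tau'\dot\theta\,\partial_{\tau'}u^2|$. The product formula
for Bessel functions~\cite{dlmf} gives the absolutely convergent representation
\begin{equation}
u^2=i\int_0^\infty d\xi\,\cos(2\nu\xi)\,H_0^{(2)}(M\tau),\qquad
M=2k_\perp\cosh\xi .
\end{equation}
We integrate by parts in $\tau'$, exchange the integrals, and integrate back. The
modulus becomes $\frac12|\int_0^\infty d\xi\cos(2\nu\xi)M\Theta(M)|$, where
\begin{equation}
\Theta(M)=g\int_{\tau_0}^\tau d\tau'\,\tau'\dot\zeta(\tau')\,H_1^{(2)}(M\tau')
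\end{equation}
and $M\Theta=O(M^{-1/2})$. Plancherel's theorem now performs the $\nu$ integral,
with the result
\begin{equation}
S_1=\frac\pi4\int_{2k_\perp}^\infty\frac{M^2|\Theta(M)|^2\,dM}
{\sqrt{M^2-4k_\perp^2}}
+\int d\nu\left[\Big|\int_{\tau_0}^\tau\! d\tau'\,\tau'\chi k^2u^2\Big|^2
+\Big|\int_{\tau_0}^\tau\! d\tau'\,\tau'\chi\,\dot u^2\Big|^2\right].
\label{S1}
\end{equation}
The variable $M$ is the invariant mass of the photon pair.

To bound all higher orders, note that the last three terms of Eq.~(\ref{ric}) have
norm at most $\dot K[1+\frac12\tanh(K/2)]|Z|=\dot\Psi|Z|$, where
$\Psi=K+\ln\cosh(K/2)$. Gronwall's inequality gives
\begin{equation}
|Z-Z_1|(\tau)\le\int_{\tau_0}^\tau d\tau'\,\dot\Psi(\tau')\,
e^{\Psi(\tau)-\Psi(\tau')}\,|Z_1(\tau')| .
\end{equation}
The kernel is independent of $\nu$, so the same inequality holds for the norms in
$L^2(d\nu)$. Combining it with $|Z|\le|\beta|\le\cosh(K/2)|Z|$, we obtain
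\begin{equation}
\left|\sqrt{S(k_\perp,\tau)}-\sqrt{S_1(k_\perp,\tau)}\right|\le
\left[\left(\frac{1+e^{K}}{2}\right)^2-1\right]
\max_{\tau_0\le\tau'\le\tau}\sqrt{S_1(k_\perp,\tau')}\,.
\label{error}
\end{equation}
Equations (\ref{gain}) and (\ref{error}) hold for every $k_\perp>0$ and every
history. In particular they hold for the self-consistent solution of
Eq.~(\ref{back}), whatever it may be.

The size of $K$ is limited by the energy of the condensate. Let
${\cal E}=\int_{\tau_0}^\tau\dot\zeta^2d\tau'/\tau'$, which is the energy density
that the neutral mean field loses to the expansion. The Cauchy-Schwarz inequality
gives
\begin{equation}
K\le g\sqrt{\cal E}\left[\frac{\tau^2-\tau_0^2}{2}
+\frac{\ln(\tau/\tau_0)}{4k_\perp^2}\right]^{1/2}
+\gamma\Lambda{\cal E}\max_{\tau_0\le\tau'\le\tau}
\tau'\left(s+\sqrt{1+s^2}\right)^2 .
\label{KE}
\end{equation}
In the classical sigma model, with $\phi=\langle\sigma\rangle$, the energy density
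above the vacuum obeys $\dot\varepsilon=-(\dot\phi^2+\dot\zeta^2)/\tau$, so that
${\cal E}\le\varepsilon(\tau_0)$. For $M_\sigma=600$~MeV the central maximum of the
potential lies at about $0.07$~GeV/fm$^3$. Let us then take
${\cal E}\le0.1$~GeV/fm$^3$, $\tau_0=1$~fm and $\tau=10$~fm, with $f_\pi=93$~MeV,
$m=135$~MeV, $\Lambda=m_V=782$~MeV and $\lambda_V=0.36$. These give
$g=0.025$~GeV$^{-1}$ and $\gamma=1.07$~GeV$^{-4}$. For all $k_\perp\ge50$~MeV,
\begin{equation}
K\le0.027+0.057=0.084 .
\label{num}
\end{equation}
No mode then contains more than $2\times10^{-3}$ photons per polarization, and the
coefficient in Eq.~(\ref{error}) is below $0.09$. Thus no such condensate produces
appreciable parametric amplification, however it oscillates.

We next ask whether the longitudinal expansion itself destroys the resonance. For
this purpose we follow to late times a prescribed mean field that relaxes as
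\begin{equation}
\dot\theta=\frac{4G}{\sqrt\tau}\cos\Phi+\frac1\tau\sum_jc_j\cos\Phi_j+\rho(\tau).
\label{relax}
\end{equation}
Here $G>0$, the sum is finite, $\dot\Phi=m+O(1/\tau)$,
$\dot\Phi_j=m_j+O(1/\tau)$ with $m_j>m$, and $\rho,\dot\rho=O(\tau^{-3/2})$. Every
nonzero solution of $\ddot\zeta+\dot\zeta/\tau+m^2\zeta=0$ has this form. The form
also allows for logarithmic phases and for sidebands from the $\sigma$ oscillation.
The number of condensate pions per unit rapidity and transverse area is
$\Sigma=8G^2/(g^2m)$.

Now $K$ diverges, and all orders must be summed. We show below that, for any $G$
and fixed $0<k_\perp<m/2$,
\begin{equation}
\frac{dN}{dw\,d^2k_\perp}=\frac{A_\perp\tau}{4\pi^3}\sqrt{m^2-4k_\perp^2}
\left(e^{2\pi\lambda}-1\right)+O(\tau^{5/6}),\qquad
\lambda=\frac{G^2m}{m^2-4k_\perp^2},
\label{late}
\end{equation}
as $\tau\to\infty$. We also show that the yield in any interval
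$p_1\le k_\perp\le p_2$ with $0<p_1<m/2<p_2$ obeys
\begin{equation}
\ln\frac{dN}{dw}=4G\sqrt\tau+O(\ln\tau)=g\sqrt{2m\Sigma\tau}+O(\ln\tau).
\label{edge}
\end{equation}
Both results include the vector meson vertex and the helicity mixing. In the
derivation, $c$, $C$ and the constants implied by $O$ may depend on the background
and on $k_\perp$ (or on $p_1,p_2$), but not on $\nu$ or $\tau$.

We begin by separating the helicities. Since $W=O(\tau^{-1/2})$, replacing $f$ by
$e^{-i\varphi}$ changes the coefficients of Eq.~(\ref{heis}) by
$O(1/k\tau^{3/2})$, according to Eq.~(\ref{wkb}). This error is integrable:
\begin{equation}
\sup_{\tau_0\le\tau'\le\tau}\frac1{k\sqrt{\tau'}}
+\int_{\tau_0}^\tau\frac{d\tau'}{k\,\tau'^{3/2}}\le C\delta,\qquad
\delta=\min\left(1,\;|\nu|^{-1/2},\;\frac{\sqrt{m\tau}}{|\nu|}\right).
\label{delta}
\end{equation}
After the replacement, the amplitudes $a=e^{-i\varphi}(b_1\pm b_2)/\sqrt2$ obey the
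decoupled equations
\begin{equation}
i\dot a=ka+v\,(a+a^*),\qquad v=\tfrac12(\pm\dot\theta-\chi k).
\label{red}
\end{equation}
We shall see that for $k_\perp<m/2$ their propagators between any two times are
bounded uniformly in $\nu$. Duhamel's formula then shows that the exact propagator
differs from theirs by $O(\delta)$. The sign in $v$ can be absorbed by redefining
$\Phi$, $c_j$ and $\rho$, so we keep the upper one.

As in the theory of slowly decaying oscillatory potentials~\cite{prufer}, we use
Pr\"ufer variables $a=Re^{-i\psi}$. They satisfy
\begin{equation}
\frac{d\ln R}{d\tau}=v\sin2\psi,\qquad \dot\psi=k+v\,(1+\cos2\psi).
\label{pru}
\end{equation}
Let $\mu$ run over the distinct values among $m$, $2m$ and the $m_j$. The condition
$2k=\mu$ is met only at
\begin{equation}
\tau_\mu=\frac{2|\nu|}{\sqrt{\mu^2-4k_\perp^2}} .
\end{equation}
We call the interval $|\tau-\tau_\mu|\le|\nu|^{-1/3}\tau_\mu$ a window, and the one
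with $\mu=m$ the principal window. For large $|\nu|$ the windows are disjoint. Put
$d=\min_\mu|\tau-\tau_\mu|/(\tau+\tau_\mu)$. The ratio $(2k-\mu)/k$ is a function
of $\tau/\tau_\mu$ with one simple zero and nonzero limits at $0$ and $\infty$.
Therefore $|2k-\mu|\ge ckd$. We also have $|\dot k|\le k/\tau$, and
$d\sqrt\tau\ge c$ outside the windows.

Consider an interval that avoids the principal window. Let $\vartheta$ be an
integer combination of $2\psi$, $\Phi$ and the $\Phi_j$, and let $\Omega$ be the
same combination of $2k$, $m$ and the $m_j$. Then
\begin{equation}
\int F\sin\vartheta\,d\tau=-\left[\frac F\Omega\cos\vartheta\right]
+\int\left\{\frac{d}{d\tau}\!\left(\frac F\Omega\right)\cos\vartheta
-\frac F\Omega(\dot\vartheta-\Omega)\sin\vartheta\right\}d\tau .
\label{parts}
\end{equation}
Apply this first to the two leading terms of $v\sin2\psi$, which are
$G\tau^{-1/2}\sin(2\psi\pm\Phi)$. In this step only $\mu=m$ enters $d$. The
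boundary terms are $O(1/k\tau^{1/2}d)$. By Eq.~(\ref{pru}), the integrand on the
right is
\begin{equation}
-\frac{4G^2}{\tau(2k\pm m)}\cos\Phi\,(1+\cos2\psi)\sin(2\psi\pm\Phi)
+O\!\left(\frac1{k\tau^{3/2}d^2}\right).
\label{second}
\end{equation}
The trigonometric product is a sum of sines of $2\psi$, $4\psi$, $2\psi\pm2\Phi$,
$4\psi\pm2\Phi$ and $2\Phi$, with no constant term. Up to $O(1/k\tau^{3/2}d^2)$,
what remains of $d\ln R/d\tau$ is thus a finite sum of terms $F\sin\vartheta$ of
two kinds.

(i) The terms from Eq.~(\ref{second}) have $F=O(1/k\tau d)$,
$\dot F=O(1/k\tau^2d^2)$ and $|\Omega|\ge cd$.

(ii) The terms from $c_j$, $\rho$ and $\chi$ have $F=O(1/\tau)$,
$\dot F=O(\tau^{-3/2})$ and $\Omega=2k$, $2k\pm m_j$ or $2k\pm2m$, so that
$|\Omega|\ge ckd$. The jump of $\chi$ at $k=\Lambda$ only adds a boundary term.

All these terms are $O(1/\tau)$ in the other windows, which therefore contribute
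$O(|\nu|^{-1/3})$. Outside the windows we apply Eq.~(\ref{parts}) again, using
$\dot\vartheta-\Omega=O(\tau^{-1/2})$ and $\dot\Omega/\Omega=O(1/\tau d)$. Since
$d\sqrt\tau\ge c$, the change of $\ln R$ over the interval satisfies
\begin{equation}
|\Delta\ln R|\le C\left[\sup\frac1{k\tau^{1/2}d}
+\int\frac{d\tau}{k\tau^{3/2}d^2}+|\nu|^{-1/3}\right]\le C|\nu|^{-1/6}.
\label{outside}
\end{equation}
The supremum and the integral are taken outside the windows. The last inequality
follows from Eq.~(\ref{delta}) and from $d\ge c|\nu|^{-1/3}$ near
$\tau_\mu\propto|\nu|$.

Two ranges of $\nu$ are simpler. For bounded $\nu$ we have $d\ge1/3$ after a fixed
time, so $\Delta\ln R$ is bounded on every interval. For
$|\nu|\ge\mu_{\max}\tau$ we have $|2k-\mu|\ge k$ up to the time $\tau$. The
argument then applies with $d=1$ and no windows, and gives
$\Delta\ln R=O(\delta)$. Hence
\begin{equation}
n\le C\tau/\nu^2\qquad\mbox{for}\quad|\nu|\ge\mu_{\max}\tau .
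\label{tail}
\end{equation}
This last estimate holds uniformly for $p_1\le k_\perp\le p_2$.

It remains to cross the principal window, whose length is $O(|\nu|^{2/3})$. Put
$a=e^{-i\varphi}y$, so that $i\dot y=v(y+e^{2i\varphi}y^*)$. In the window, $v$
differs from $2G\tau_m^{-1/2}\cos\Phi_*$, with
$\Phi_*=\Phi(\tau_m)+m(\tau-\tau_m)$, by $O(|\nu|^{-5/6})$. The terms with phases
$\pm\Phi_*$ and $2\varphi+\Phi_*$ oscillate at frequencies of at least $m$. They
form a real-linear operator $\dot T$ whose primitive $T$ is $O(|\nu|^{-1/2})$. The
substitution $y\to(1+T)y$ removes them at the cost of $O(1/|\nu|)$ in the
coefficients. Next define an increasing variable $x$ by
$x^2/2=\int_{\tau_m}^\tau(m-2k)\,d\tau'$. Then
\begin{equation}
\dot x^2=\frac{m^2-4k_\perp^2}{m\,\tau_m}\left[1+O(|\nu|^{-1/3})\right],
\end{equation}
and $|x|$ is of order $|\nu|^{1/6}$ at the two ends of the window. After a constant
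rotation of the phase of $y$, the equation becomes
\begin{equation}
\frac{dy}{dx}=\sqrt\lambda\,e^{-ix^2/2}\,y^*,
\label{lz}
\end{equation}
up to coefficients whose norm integrates to $O(|\nu|^{-1/6})$. The time $\tau_m$
has dropped out of $\lambda$, because the squared amplitude of the condensate and
the rate of redshift both fall as $1/\tau$.

Equation (\ref{lz}) is the bosonic form of Zener's problem~\cite{zener}. Write
$y=\alpha_0y_0+\beta_0y_0^*$. Then
$\beta_0^*=e^{ix^2/2}\alpha_0'/\sqrt\lambda$ and
$\alpha_0''+ix\alpha_0'-\lambda\alpha_0=0$, which is solved by the parabolic
cylinder function
\begin{equation}
\alpha_0=e^{\pi\lambda/4}e^{-ix^2/4}D_{-i\lambda}\!\left(e^{3\pi i/4}x\right).
\end{equation}
On the rays $\arg z=-\pi/4$ and $\arg z=3\pi/4$ one has
$D_{-i\lambda}(z)=z^{-i\lambda}e^{-z^2/4}+O(1/|z|)$. On the first ray the
correction is a series in $z^{-2}$ multiplying the leading term, and it may be
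differentiated~\cite{dlmf}. Thus $|\alpha_0|\to1$ and $\beta_0=O(1/|x|)$ as
$x\to-\infty$, which fixes the conserved quantity $|\alpha_0|^2-|\beta_0|^2=1$. As
$x\to+\infty$, $|\alpha_0|=e^{\pi\lambda}+O(1/x)$.

The propagator of Eq.~(\ref{lz}) between any two points is therefore bounded, and
the neglected coefficients change it by $O(|\nu|^{-1/6})$. Together with
Eq.~(\ref{outside}), this establishes the uniform bound used after
Eq.~(\ref{red}). For the exact system we conclude that
\begin{equation}
\beta\beta^\dagger=
\begin{cases}
O(|\nu|^{-1/3})&\mbox{before the principal window},\\
O(1)&\mbox{inside it},\\
(e^{2\pi\lambda}-1)\,{\bf 1}+O(|\nu|^{-1/6})&\mbox{after it}.
\end{cases}
\label{modes}
\end{equation}
At the time $\tau$, the modes past their window fill a set of $\nu$ of measure
$\tau\sqrt{m^2-4k_\perp^2}+O(\tau^{2/3})$, and those inside it a set of measure
$O(\tau^{2/3})$. The errors in Eq.~(\ref{modes}) integrate to $O(\tau^{5/6})$ over
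$|\nu|\le\mu_{\max}\tau$, and the tail (\ref{tail}) contributes $O(1)$. This proves
Eq.~(\ref{late}).

Since the last line of Eq.~(\ref{modes}) is proportional to the unit matrix, the
polarization asymmetry anticipated in Ref.~\cite{lcn} is absent from the leading
late-time spectrum. The exponent $2\pi\lambda$ agrees with the isotropic estimate
of Ref.~\cite{moroi} if the Hubble rate there is replaced by the local redshift
rate $(1-4k_\perp^2/m^2)/\tau$. To check the normalization, expand
Eq.~(\ref{late}) to order $G^2$ and integrate over $k_\perp<m/2$. The result is
\begin{equation}
\frac{dN}{dw}=\frac{G^2m^2}{4\pi}A_\perp\tau=2\Gamma\tau\,\Sigma A_\perp,\qquad
\Gamma=\frac{g^2m^3}{64\pi},
\end{equation}
which is two photons per pion decay at the standard $\pi^0\to2\gamma$ rate.

The full coefficient in Eq.~(\ref{late}), however, is not integrable at
$k_\perp=m/2$. The expansion does not redshift transverse momenta, so these modes
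never leave the resonance. We now derive their growth law (\ref{edge}). For all
$\nu$ and $p_1\le k_\perp\le p_2$,
\begin{equation}
\frac{d\ln R}{d\tau}=\frac{G}{\sqrt\tau}\left[\sin(2\psi-\Phi)
+\sin(2\psi+\Phi)\right]+O(1/\tau).
\end{equation}
The first sine is at most one. The second has frequency $2k+m\ge m$, so
Eq.~(\ref{parts}) reduces it to a bounded term and an integrand $O(1/\tau)$. The
propagator of Eq.~(\ref{red}) from $\tau_1$ to $\tau_2$ is therefore bounded by
\begin{equation}
C\,(\tau_2/\tau_1)^C\,e^{2G(\sqrt{\tau_2}-\sqrt{\tau_1})}.
\end{equation}
By Duhamel's formula and Eq.~(\ref{delta}), so is the exact propagator, with a
larger constant. With Eq.~(\ref{tail}) this gives
$dN/dw\le C\tau^Ce^{4G\sqrt\tau}$.

For the opposite inequality, keep only the modes with $|\nu|\le1$ and
$|2k_\perp-m|\le1/\tau$. They satisfy $2k-\dot\Phi=O(1/\tau')$ at all times
$\tau'\le\tau$. In terms of $y=e^{i(\Phi/2-\varphi)}b\in\mathbb C^2$, the exact
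equation (\ref{heis}) reads
\begin{equation}
\dot y=-\frac{2iG}{\sqrt{\tau'}}\cos\Phi\;\sigma_1\left(y+e^{i\Phi}y^*\right)
+O(1/\tau')\,y .
\end{equation}
The terms with phases $\pm\Phi$ and $2\Phi$ equal $\dot T+O(\tau'^{-3/2})$, with
$T=O(\tau'^{-1/2})$. Beyond a sufficiently large fixed time $\tau_1$, the
substitution $y\to(1+T)y$ leaves
\begin{equation}
\dot y=\frac{G}{\sqrt{\tau'}}\,{\cal I}y+O(1/\tau')\,y,\qquad
{\cal I}y=-i\sigma_1y^* .
\end{equation}
The map $\cal I$ is a real-linear isometry with ${\cal I}^2=1$, and hence
symmetric. The quantity $q={\rm Re}(y^\dagger{\cal I}y)\le|y|^2$ thus obeys
\begin{equation}
\dot q\ge\left(\frac{2G}{\sqrt{\tau'}}-\frac C{\tau'}\right)|y|^2
\ge\left(\frac{2G}{\sqrt{\tau'}}-\frac C{\tau'}\right)q,
\end{equation}
where $\tau_1$ is taken large enough for the bracket to be positive. Choose a
nonzero solution with ${\cal I}y=y$ at $\tau_1$. As the evolution from $\tau_0$ to
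$\tau_1$ is bounded, we obtain $e^{2r_1}\ge c\,\tau^{-C}e^{4G\sqrt\tau}$. Finally,
$n\ge(e^{2r_1}-2)/4$, and these modes have a measure of order $1/\tau$. This
completes the proof of Eq.~(\ref{edge}).

Neither late-time result changes if one starts from the adiabatic state of
Ref.~\cite{lcn} in place of the Minkowski vacuum. The two states are related by a
squeezing with $\sinh r=|Q(\tau_0)|$, which is $O(\delta)$.

The results apply in different regimes. The bounds (\ref{gain}), (\ref{error}) and
(\ref{KE}) need no information about the dynamics of the mean field, and the value
(\ref{num}) uses only the stated limit on $\cal E$. Equations (\ref{late}) and
(\ref{edge}) assume the background (\ref{relax}), which we have not derived from
the large-$N$ equations. They cease to apply once the photons deplete the
condensate. The exponent in Eq.~(\ref{edge}) reaches unity at
$\tau=1/(2g^2m\Sigma)$, which is about $4\times10^4$~fm for
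$m\Sigma=0.1$~GeV/fm$^2$. This is far beyond the duration and the transverse size
of a nuclear collision. Throughout, the photons couple only to the neutral mean
field, and the charged medium and transverse flow are not included.

In conclusion, the photon field of a longitudinally expanding DCC can be quantized
exactly at all emission angles, and its spectrum can be obtained with controlled
errors. The longitudinal expansion does not remove the parametric resonance. It
gives the same finite gain to all late-crossing modes with a given $k_\perp<m_\pi/2$,
and it leaves an unbounded growth at $k_\perp=m_\pi/2$. In a heavy-ion collision
the amplification is instead prevented by the limited energy and lifetime of the
condensate. The spectrum to be compared with thermal and decay photons is then
Eq.~(\ref{S1}), with the uncertainty (\ref{error}).

\end{document}
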